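\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\bbE{{\bf E}}
\def\bbP{{\bf P}}
\def\bbQ{{\bf Q}}
\def\Var{\mathop{\rm Var}}
\def\sA{{\mathsf A}}
\def\sR{{\mathsf R}}
\def\eps{\varepsilon}
\let\phi=\varphi
\def\qed{\hfill $\square$\par\medskip}
\newcommand{\conn}[1]{\xrightarrow{#1}}
\newcommand{\nconn}[1]{\overset{#1}{\nrightarrow}}

\begin{document}

\title{The shape theorem for the frog model with death,
with a rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the frog model on $\bbZ^d$, $d\ge2$, with i.i.d.\ initial
numbers of particles of finite mean, in which an active particle dies with
probability $1-p$ before each jump. We prove a shape theorem for every $p$
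above the critical value, $p=1$ included, and show that the error at
time~$n$ is at most of order $\sqrt{n\log n}$. The main step is a local
uniqueness theorem for the underlying directed percolation. It holds in the
whole supercritical phase and is proved without any correlation inequality.
\\[.3cm] {\bf Keywords:} frog model, shape theorem, rate of convergence,
supercritical percolation
\end{abstract}

\section{Introduction and results}
\label{intro}

In the frog model the sites of $\bbZ^d$ carry sleeping particles, and those
at the origin are woken at time zero. An active particle performs a simple
random walk and wakes all the particles at the sites it visits. In the model
with death, it survives each step only with probability~$p$. We are
interested in the set of sites visited by time~$n$.

For $p=1$ and one particle per site, Alves, Machado and Popov~\cite{AMP}
proved that this set, divided by~$n$, converges to a convex body. With
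Ravishankar~\cite{AMPR} they extended the result to i.i.d.\ initial
configurations; for continuous time see~\cite{RS}. Later work on the passage
times, still for $p=1$, includes the deviation and concentration bounds of
Kubota~\cite{K}, the sublinear variance bound of Can and Nakajima~\cite{CN},
and the sharp upper tail large deviations of~\cite{CKN}. The model with death
was studied in~\cite{AMP2}, where it was shown to have a phase transition.
For a variant with deterministic lifetimes, sharpness of the transition was
proved in~\cite{ARHS}. To our knowledge, no rate of convergence to the
limiting shape has been obtained for $d\ge2$, and no shape theorem has been
obtained for $p<1$. This paper provides both.

Here is the precise model. Throughout, $d\ge2$ and $\eta$ is a random
variable with values in $\{0,1,2,\ldots\}$ such that $0<\bbE\eta<\infty$.
A site $x$ carries $\eta(x)$ particles, where $\eta(x)$ has the law of
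$\eta$, and an array of {\it instructions\/} $(\sigma^x_{k,i})_{k,i\ge1}$.
An instruction equals $\dagger$ with probability $1-p$, and each of the $2d$
unit vectors with probability $p/(2d)$. All these variables are independent,
and $\omega_x$ stands for those attached to~$x$. Once woken, the $k$th
particle from $x$ makes the steps $\sigma^x_{k,1},\sigma^x_{k,2},\ldots$
until it reads a $\dagger$ and dies. Let $t(x,y)$ be the least number of
steps after which some particle from $x$ is at $y$, with $t(x,x)=0$ and
$\min\emptyset=\infty$. Put
\[
 T(x,y)=\inf\Big\{\sum_{i=1}^k t(x_{i-1},x_i):\ k\ge0,\ x_0=x,\ x_k=y\Big\},
\]
\[
 \xi_n=\{y:T(0,y)\le n\},\qquad \xi_\infty=\{y:T(0,y)<\infty\}.
\]
The process {\it survives\/} if $\xi_\infty$ is infinite. Let $p_c$ be the
infimum of the values of $p$ for which this has positive probability. By
Proposition~1.1 and Theorem~1.4 of~\cite{AMP2}, $0<p_c<1$. Our main result
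is as follows.

\begin{thm}
\label{maintheo}
Let $p_c<p\le1$. There are a norm $\mu$ on $\bbR^d$, with unit ball $\sA$,
and a constant $C$ such that, almost surely on survival, for all $n$ large
enough
\begin{equation}
\label{shape}
 \xi_\infty\cap\big(n-C\sqrt{n\log n}\,\big)\sA\ \subset\ \xi_n\ \subset\
 \big(n+C\sqrt{n\log n}\,\big)\sA ,
\end{equation}
and the Hausdorff distance between $\xi_n/n$ and $\sA$ is at most
$C\sqrt{(\log n)/n}$.
\end{thm}

The intersection with $\xi_\infty$ is there because for $p<1$ some sites are
never visited. If $p=1$ and $\eta(0)\ge1$, then $\xi_\infty=\bbZ^d$ a.s.
In that case, with $\bar\xi_n=\xi_n+(-1/2,1/2]^d$, we obtain
\[
 (1-\eps_n)\sA\subset\frac{\bar\xi_n}{n}\subset(1+\eps_n)\sA,
 \qquad \eps_n=C\sqrt{\frac{\log n}{n}},
\]
which is the theorem of~\cite{AMP} with $\eps_n$ in place of a fixed $\eps$.
The order of $\eps_n$ is the one obtained by Tessera~\cite{Te} for
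first-passage percolation with independent weights.

To state the second result we view the model as a directed percolation. The
{\it range\/} $\sR_x=\{y:t(x,y)<\infty\}$ is a connected subset of the
lattice containing~$x$. A {\it chain\/} is a sequence $x_0,\ldots,x_k$,
$k\ge0$, with $x_i\in\sR_{x_{i-1}}$ for $1\le i\le k$. We write $U\to V$ if
there is a chain with $x_0\in U$ and $x_k\in V$, and $U\conn{\Lambda}V$ if
there is one which also has $x_0,\ldots,x_{k-1}\in\Lambda$. The last event
depends only on $(\omega_x)_{x\in\Lambda}$. Let $\|\cdot\|$ be the Euclidean
norm, let $B(z,r)=\{x\in\bbZ^d:\|x-z\|\le r\}$ for $z\in\bbR^d$, and let
$B(r)=B(0,r)$.

\begin{thm}
\label{unique}
Let $p_c<p<1$. There are $C,c>0$ such that for all real $n\ge1$ and all
$x,y\in B(n)$
\[
 \bbP\big[x\to B(2n)^c,\ \ B(2n)^c\to y,\ \ x\nconn{B(2n)}y\big]
 \le C\exp\{-c\sqrt n\}.
\]
\end{thm}

For Bernoulli percolation, statements of this kind rest on the theorem of
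Grimmett and Marstrand~\cite{GM}. Here the connections are directed, and the
FKG inequality is not at our disposal. We keep the sprinkling idea
of~\cite{GM}, in the form of a differential inequality. The FKG inequality is
replaced by Talagrand's inequality~\cite{Ta}, applied after an averaging in
the spirit of~\cite{BKS}. Sharp thresholds and sprinkling over many scales
were used for supercritical Bernoulli percolation in~\cite{DKT}
and~\cite{CMT}. For the rate of convergence, we regularize the passage times
as in~\cite{GaM,K}, bound sums along geodesics as in~\cite{CGGK}, and control
the mean by the convexity arguments of Alexander~\cite{A} and
Tessera~\cite{Te}.

Section~\ref{basics} collects the results we quote and a Russo-type
inequality. Theorem~\ref{unique} is proved in Section~\ref{LU}.
Section~\ref{conc} deals with the concentration of the passage times, and
Theorem~\ref{maintheo} is proved in Section~\ref{AS}. Section~\ref{rem} lists
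what is left open.

\section{Basic facts}
\label{basics}

The letters $C,c,\gamma$ denote positive constants which may change from line
to line, and may depend on $d$, on $p$ and on the law of~$\eta$. Events
indexed by $n$ hold {\it with overwhelming probability\/} if their
complements have probability at most $C\exp\{-n^\gamma\}$.

\subsection{On functions of independent variables}

Let $f$ be a function of independent variables $X_1,X_2,\ldots$ The {\it
influence\/} of $X_j$ is $\bbE|f-f'|$, where $f'$ is obtained from $f$ by
resampling~$X_j$.

\begin{thm}[\cite{Ta,CL}]
\label{talagrand}
Suppose that $0\le f\le1$, that each $X_j$ takes finitely many values, each
with probability at least $a>0$, and that all the influences $I_j$ are at
most $\iota<1$. Then
\[
 \Var f\le\frac{C(a)}{\log(1/\iota)}\sum_jI_j .
\]
\end{thm}

Indeed, with $\Delta_j=f-\bbE[f\mid X_i,\,i\ne j]$, the cited inequality
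bounds $\Var f$ by
$C(a)\sum_j\|\Delta_j\|_{L^2}^2/
(1+\log(\|\Delta_j\|_{L^2}/\|\Delta_j\|_{L^1}))$. We have
$\|\Delta_j\|_{L^2}^2\le\|\Delta_j\|_{L^1}\le I_j$, and it suffices to treat
separately the terms with $\|\Delta_j\|_{L^2}\le I_j^{3/4}$. Infinitely many
variables are allowed by martingale convergence, since by Jensen's inequality
averaging over some of the variables does not increase influences.

The next statement is Theorems~2 and~4 of~\cite{BBLM}, applied to $-Z$.

\begin{thm}[\cite{BBLM}]
\label{moments}
Let $Z$ and $D_j\ge0$ be bounded functions of finitely many independent
variables. Suppose that changing the $j$th variable cannot increase $Z$ by
more than~$D_j$. Then, with a universal $C$, for all real $k\ge2$
\[
 \|Z-\bbE Z\|_{L^k}\le C\Big(k\,\Big\|\sum_jD_j^2\Big\|_{L^{k/2}}\Big)^{1/2}
 +Ck\,\big\|\max_jD_j\big\|_{L^k}.
\]
\end{thm}

\subsection{On the frog model}

For the model without death we need only the following estimate.

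\begin{thm}[\cite{AMPR}, Lemma 2.5]
\label{smallball}
Let $p=1$. There is $\delta_0>0$ such that, conditionally on $\eta(0)\ge1$,
we have $B(\delta_0n)\subset\xi_n$ with overwhelming probability.
\end{thm}

Now fix $p<1$. We shall let the survival parameter depend on the site of
origin: under $\bbP_{\bf p}$, where ${\bf p}=(p_x)$ and $0<p_x\le p$, the
instructions at $x$ have parameter~$p_x$. We write $\bbP_q$ if
$p_x\equiv q$. By the obvious coupling, connection probabilities are
nondecreasing in~${\bf p}$.

Let $f$ be an average of finitely many indicators of events
$\{U\conn{\Lambda}V\}$ with $\Lambda$ finite. Denote by $f^{x,k}$ the value
of $f$ when $\eta(x)$ is set equal to~$k$, and put
$J_x=\bbE_{\bf p}[f^{x,1}-f^{x,0}]$. Let $I_x$ be the sum of the influences
on $f$ of $\eta(x)$ and of all the instructions at~$x$.

\begin{lem}
\label{russo}
For all $x$ and $k$,
\begin{equation}
\label{pile}
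 \bbE_{\bf p}[f^{x,k}-f^{x,0}]\le kJ_x,
\end{equation}
\begin{equation}
\label{deriv}
 J_x+I_x\le C\,\frac{\partial}{\partial p_x}\bbE_{\bf p}f ,
\end{equation}
where $C$ depends only on $p$ and on the law of $\eta$.
\end{lem}

\noindent {\it Proof.} A shortest chain uses at most one particle from~$x$,
so (\ref{pile}) is a union bound.

The function $\bbE_{\bf p}f^{x,k}$ is smooth in $p_x$, with derivative at
most~$Ck$. As $\bbE\eta<\infty$, it follows that $\bbE_{\bf p}f$ is
continuously differentiable. Fix an instruction at $x$, and let
$f^\dagger\le f$ be the value of $f$ when this instruction is replaced
by~$\dagger$. Its influence is at most $2\bbE_{\bf p}[f-f^\dagger]$. If we
vary the parameter of this instruction alone, the derivative of the mean of
$f$ is $\bbE_{\bf p}[f-f^\dagger]/p_x$. Raising the parameters of finitely
many instructions at $x$ increases the mean no more than raising all of them.
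Therefore the sum of $\bbE_{\bf p}[f-f^\dagger]$ over the instructions at $x$
is at most $\partial\bbE_{\bf p}f/\partial p_x$.

Consider in particular the instruction $\sigma^x_{1,1}$. If $\eta(x)\ge1$ and
all the particles from $x$ other than the first die at once, then
$f-f^\dagger=f^{x,1}-f^{x,0}$. This event is independent of
$f^{x,1}-f^{x,0}$ and has probability at least~$c$, so
$\bbE_{\bf p}[f-f^\dagger]\ge cJ_x$. Finally, by (\ref{pile}) the influence
of $\eta(x)$ is at most $2J_x\bbE\eta$. This gives (\ref{deriv}). \qed

\section{Local uniqueness}
\label{LU}

In this section $p\in(p_c,1)$ is fixed and all survival parameters lie in
$(p_c,p]$. The first lemma allows us to concatenate likely connections, at
the price of a small increase of the parameter.

\begin{lem}
\label{glue}
There is $\kappa>0$, depending only on $p$ and on the law of $\eta$, with the
following property. Let $S$, $F$ and $\Lambda_0\subset\Lambda$ be finite
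sets, and let $\Xi=\{y:S\conn{\Lambda}y\}$. Let ${\cal G}$ be a family of
finite sets such that $\bbP_{\bf p}[G\nconn{\Lambda_0}F]\le\eps$ for all
$G\in{\cal G}$. Let $E$ be the event that $\Xi$ contains a member of
${\cal G}$. If $\delta>0$ and
${\bf p}'={\bf p}+\delta{\bf 1}_{\Lambda_0}\le p$, then
\[
 \bbP_{{\bf p}'}[S\nconn{\Lambda}F]\le\bbP_{\bf p}[E^c]+2\eps^{\kappa\delta}.
\]
\end{lem}

\noindent {\it Proof.} We may assume that $\eps=e^{-\lambda}$ with
$0<\lambda<\infty$. Fix $s\in[0,\delta]$ and work with the parameters
${\bf p}+s{\bf 1}_{\Lambda_0}$. Let $A=\{S\conn{\Lambda}F\}$ and
$g(s)=\bbP[A^c]$. Take an independent copy $\omega'$ of $\omega$, with ranges
$\sR'_x$, and define
\[
 K=\{v\notin\Xi:v\conn{\Lambda_0\setminus\Xi}F\},\qquad
 w_x=\bbP[\sR'_x\cap K\ne\emptyset\mid\omega],\qquad
 W=\sum_{x\in\Xi\cap\Lambda_0}w_x .
\]

We first show that $W$ is typically large on $E\cap A^c$. Let $\tilde\omega$
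be equal to $\omega'$ on $\Xi$ and to $\omega$ elsewhere. An event
$\{\Xi=X\}$ depends only on $(\omega_x)_{x\in X}$. So $\tilde\omega$ is
independent of $\Xi$ and has the law of~$\omega$. The event $E\cap A^c$ is
determined by $\Xi$; on it, $\Xi$ misses $F$ and contains some
$G\in{\cal G}$, which we choose as a function of~$\Xi$. Suppose that
$G\conn{\Lambda_0}F$ in $\tilde\omega$, and let $x$ be the last site of the
chain that lies in~$\Xi$. Then $x\in\Lambda_0$ and $\sR'_x$ meets~$K$. Hence
\[
 \bbE\Big[\prod_{x\in\Xi\cap\Lambda_0}(1-w_x)\Bigm|\Xi\Big]\le e^{-\lambda}
 \qquad\mbox{on }E\cap A^c .
\]
Let $b=\bbE(1-p)^\eta>0$. For $x\in\Xi$ we have $x\notin K$, so
$w_x\le1-b$ and $1-w_x\ge e^{-w_x/b}$. By Markov's inequality,
\begin{equation}
\label{Wlarge}
 \bbP[E\cap A^c,\ W\le b\lambda/2]\le e^{-\lambda/2}.
\end{equation}

On the other hand, suppose that $A$ fails, $x\in\Xi\cap\Lambda_0$ and
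$\sR'_x$ meets~$K$. Then $A$ fails when $x$ is emptied, and holds when
$\omega_x$ is replaced by~$\omega'_x$. Lemma~\ref{russo} with $f={\bf 1}_A$
gives
\[
 \bbE[W;A^c]\le\bbE\eta\sum_{x\in\Lambda_0}J_x\le-Cg'(s).
\]
The probability of $E^c$ is nonincreasing in~$s$. So (\ref{Wlarge}) and
Markov's inequality yield, for some $\kappa\in(0,1/2]$,
\[
 g(s)\le a-\frac{g'(s)}{\kappa\lambda},\qquad
 a:=\bbP_{\bf p}[E^c]+e^{-\lambda/2}.
\]
Thus $e^{\kappa\lambda s}(g(s)-a)$ is nonincreasing, and
$g(\delta)\le a+e^{-\kappa\lambda\delta}$. \qed

Put $\alpha=1/(4d^2)$. For $r\ge1$ define
\[
 \psi_q(r)=\sup_{G,z}\bbP_q\big[G\nconn{B(r)}B(z,(1-\alpha)r)\big],
\]
where $z\in\bbR^d$, $\|z\|\le r$, and $G$ runs over the finite connected sets
with $0\in G$ and $G\not\subset B(r)$.

A {\it corridor\/} is a sequence $(z_j,r_j)_{1\le j\le J}$, with
$z_j\in\bbR^d$ and $r_j\ge1$, such that
\begin{equation}
\label{corr}
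 \|z_{j+1}-z_j\|+(1-\alpha)r_j\le r_{j+1}\qquad\mbox{for }j<J.
\end{equation}
Its {\it support\/} is the union of the balls $B(z_j,2r_j)$. Its {\it
multiplicity\/} is the largest number of these balls having a common site.

\begin{lem}
\label{corridor}
Consider a corridor with support $\Lambda$ and multiplicity at most~$D$. Let
$S$ be a finite connected set which meets $B(z_1,r_1)$ and is not contained
in~$\Lambda$. Then for $q<q'$
\[
 \bbP_{q'}[S\nconn{\Lambda}B(z_J,r_J)]
 \le2\sum_{j<J}\psi_q(r_j)^{\kappa(q'-q)/D}.
\]
\end{lem}

\noindent {\it Proof.} Let $\Lambda_j=B(z_j,2r_j)$, $\delta=(q'-q)/D$ and
${\bf p}_j=q+\delta\sum_{i<j}{\bf 1}_{\Lambda_i}\le q'$. Put
$a_j=\bbP_{{\bf p}_j}[S\nconn{\Lambda}B(z_j,r_j)]$, so that $a_1=0$. Let
${\cal G}$ consist of the finite connected sets which meet $B(z_j,r_j)$ and
are not contained in~$\Lambda_j$. If $G\in{\cal G}$ and
$x\in G\cap B(z_j,r_j)$, then $B(x,r_j)\subset\Lambda_j$. Translating $x$ to
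the origin and using (\ref{corr}), we get
\[
 \bbP_{{\bf p}_j}[G\nconn{\Lambda_j}B(z_{j+1},r_{j+1})]\le\psi_q(r_j).
\]
The set $\Xi$ of Lemma~\ref{glue} is connected and contains~$S$, so it
belongs to ${\cal G}$ as soon as it meets $B(z_j,r_j)$. That lemma therefore
gives $a_{j+1}\le a_j+2\psi_q(r_j)^{\kappa\delta}$. \qed

\begin{thm}
\label{decay}
For every $q\in(p_c,p]$ there are $C,c>0$ such that
$\psi_q(r)\le C\exp\{-cr^{1/6}\}$ for all $r\ge1$.
\end{thm}

\noindent {\it Proof.} Fix $p_c<q_1<q_2<q$. The first three steps show that
$\psi_q(r)\to0$, and the last one gives the rate.

\medskip\noindent {\it First step: a positive probability.}

\noindent
Let $\theta>0$ be the survival probability under $\bbP_{q_1}$, and let
$Y=\{y\in\bbZ^d:r/d<\|y\|\le r/d+1\}$. Ranges are connected, so survival
implies $0\conn{B(r/2)}Y$. The space is covered by the $2^dd!$ images of the
cone $\{y^{(1)}\ge\cdots\ge y^{(d)}\ge0\}$ under the symmetries of the
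lattice. So the part of $Y$ in any one of these cones is reached with
probability at least $\theta'=\theta/(2^dd!)$. If $y$ and $z$ lie in the same
cone, then $y\cdot z\ge\|y\|\|z\|/d$. If moreover $y\in Y$ and $\|z\|\le r$,
then by convexity in $\|z\|$
\[
 \|z-y\|^2\le\|z\|^2-2\|z\|\|y\|/d+\|y\|^2\le(1-4\alpha)r^2+O(r).
\]
Define the events
\[
 A_j=\big\{B(j)\conn{B(r/2+j)}B(z,(1-2\alpha)r+j)\big\},\qquad j\ge0.
\]
We have shown that $\bbP_{q_1}[A_0]\ge\theta'$ for all large $r$ and all
$\|z\|\le r$.

\medskip\noindent {\it Second step: a probability close to one.}

\noindent
We claim that for every $\eps>0$ there is $m$ such that
\begin{equation}
\label{boost}
 \bbP_{q_2}[A_m]\ge1-\eps\qquad\mbox{for all large $r$ and all }\|z\|\le r.
\end{equation}
Let $f=m^{-1}\sum_{j=1}^m{\bf 1}_{A_j}$. At some point of $[q_1,q_2]$ the
derivative of the mean of $f$ with respect to the common parameter is at most
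$1/(q_2-q_1)$. We work at that point. By (\ref{deriv}),
$\sum_x(J_x+I_x)\le M$, where $M$ does not depend on $m$, $r$ or~$z$.

The translate of $A_j$ by a unit vector is contained in $A_{j+1}$, so such a
translation changes $f$ by at most $1/m$. Hence the influence of a variable
at $x$ and that of the corresponding variable at a neighbour of $x$ differ by
at most $2/m$. Averaging over $\lceil\sqrt m\,\rceil$ consecutive sites, we
see that every influence is at most $\iota=(M+2)/\sqrt m$.

Let $\bar f$ be the conditional expectation of $f$ given the instructions and
the variables $\min\{\eta(x),k\}$, $x\in\bbZ^d$. The Efron--Stein inequality,
applied conditionally, and (\ref{pile}) give
\[
 \bbE(f-\bar f)^2\le\sum_x\bbE[f-f^{x,0};\eta(x)>k]\le M\,\bbE[\eta;\eta>k].
\]
By Jensen's inequality the influences on $\bar f$ are at most the
corresponding influences on~$f$. So Theorem~\ref{talagrand} yields
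\[
 \Var f\le M\,\bbE[\eta;\eta>k]+\frac{C(k)M}{\log(1/\iota)}.
\]
Choose $k$, and then $m$, so that this is at most $\eps\theta'^2$. We have
$\bbE f\ge\theta'$, and $f=0$ outside~$A_m$. Chebyshev's inequality and
monotonicity in the parameter give (\ref{boost}).

\medskip\noindent {\it Third step: $\psi_q(r)\to0$.}

\noindent
Let $G$ and $z$ be as in the definition of $\psi_q(r)$, and let $m$ be as
in~(\ref{boost}). For $r\ge N$, the set $G$ has at least $N$ sites in~$B(N)$.
Fix $N$ so large that, with $\bbP_{q_2}$-probability at least $1-\eps$, one
of these sites $x$ satisfies $\sR_x\supset B(x,m)$. For $x\in B(N)$, apply
(\ref{boost}) around $x$, with $r+N$ in place of~$r$. For large $r$ it gives
\[
 \bbP_{q_2}\big[B(x,m)\nconn{B(r)}B(z,(1-\alpha)r)\big]\le\eps .
\]
Now use Lemma~\ref{glue} with $S=G$, $\Lambda=\Lambda_0=B(r)$ and
${\cal G}=\{B(x,m):x\in B(N)\}$. We obtain
$\psi_q(r)\le\eps+2\eps^{\kappa(q-q_2)}$ for all large~$r$. Thus
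$\psi_q(r)\to0$, and this holds for every $q\in(p_c,p]$.

\medskip\noindent {\it Fourth step: renormalization.}

\noindent
We claim that for all $q'<q''$ in $(p_c,p]$, $r\ge1$ and $L\ge20$,
\begin{equation}
\label{rec}
 \psi_{q''}(Lr)\le
 \big(C_1L\,\psi_{q'}(r)^{c_1(q''-q')}\big)^{\lfloor L/20\rfloor},
\end{equation}
where $C_1,c_1$ do not depend on $q',q'',r,L$. Let $G$ and $z$ be as in the
definition of $\psi_{q''}(Lr)$. We may assume $z\ne0$, since otherwise $G$
already meets the target. For $1\le i\le L/20$ consider the sphere of radius
$\rho_i=(L/4+5i)r\le Lr/2$ about the origin. It has a point $z_1$ within
distance~$1$ of~$G$. Join $z_1$ to $z_J=\rho_iz/\|z\|$ by a shortest arc on
the sphere. Place points $z_j$ along the arc at spacing $\alpha r$, the last
spacing being possibly shorter, and put $r_j=r$.

This is a corridor with $J\le CL$, and its multiplicity is bounded in terms
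of~$d$. Its support lies in $B(Lr)$ and misses $0\in G$. Since
$\|z_J-z\|\le3Lr/4$, the ball $B(z_J,r)$ lies in $B(z,(1-\alpha)Lr)$. The
supports for different $i$ are disjoint, so the corresponding connections are
independent. Hence (\ref{rec}) follows from Lemma~\ref{corridor}.

Let $\lambda_0\ge40$, $\lambda_{k+1}=\lambda_k^2$, $q^{(0)}=q_1$ and
$q^{(k+1)}=q^{(k)}+\lambda_k^{-1/2}$. Take $\lambda_0$ so large that, for
all~$k$,
\[
 q^{(k)}\le q\qquad\mbox{and}\qquad
 1600\,C_1\lambda_k^6\exp\{-c_1\lambda_k^{1/2}\}\le e^{-1}.
\]
By the third step there is $R_0$ with $\psi_{q_1}(R_0)\le e^{-\lambda_0}$.
Put $R_{k+1}=40\lambda_k^2R_k$. If $\psi_{q^{(k)}}(R_k)\le e^{-\lambda_k}$,
then (\ref{rec}) with $40\lambda_k^2\le L\le1600\lambda_k^6$ shows that
\[
 \psi_{q^{(k+1)}}(r)\le e^{-\lambda_{k+1}}\qquad
 \mbox{for all }r\in[R_{k+1},R_{k+2}].
\]
By induction this holds for all~$k$. Since
$R_{k+2}\le R_0\prod_{j\le k+1}\lambda_j^3\le R_0\lambda_{k+1}^6$, we get
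$\psi_q(r)\le\exp\{-(r/R_0)^{1/6}\}$ for $r\ge R_1$. \qed

Next we connect two given sites inside a thin shell. The conditioning in the
lemma is the one that arises when the chains leading to a site are explored
backwards.

\begin{lem}
\label{shell}
There is $c>0$ such that the following holds for all large~$n$. Let
$w=\sqrt n$, $n\le\rho\le2n$, $\Sigma=B(\rho+3w)\setminus B(\rho)$ and
$K\subset B(\rho)$. Let $\bbQ$ be obtained from $\bbP_p$ by conditioning on
$\sR_v\cap K=\emptyset$ for all $v$ in some subset of~$\Sigma$. Then
$\bbQ[a\conn{\Sigma}b]\ge c$ for all $a,b\in\Sigma$ with $\|a\|\le\rho+1$ and
$\|b\|\le\rho+w$.
\end{lem}

\noindent {\it Proof.} Let $\phi:[0,L]\to\bbR^d$ be the curve, parametrized
by length, which goes radially from $a$ to the sphere of radius $\rho+2w$,
then along a shortest arc of that sphere, and then radially to~$b$. Both
radial pieces have length at least~$w$. Let $m$ be a large constant, and set
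$\tau_1=m$,
\[
 z_j=\phi(\tau_j),\qquad r_j=\tfrac1{10}\min\{\tau_j,L-\tau_j,w\},\qquad
 \tau_{j+1}=\tau_j+\alpha r_j/2 .
\]
Stop at the first $J$ with $\tau_J\ge L-m$. Since
$r_{j+1}\ge(1-\alpha/20)r_j$, condition (\ref{corr}) holds, and
$r_j\ge m/20$ for all~$j$. If $z_j,z_k$ lie on the same one of the three
pieces and $B(z_j,2r_j)$ meets $B(z_k,2r_k)$, then $2/3\le r_k/r_j\le3/2$ and
$|\tau_j-\tau_k|\le Cr_j$. So the multiplicity is bounded in terms of~$d$.
Also, $\rho+10r_j\le\|z_j\|\le\rho+2w$. Thus the support $\Lambda$ lies in
$\Sigma\setminus\{a\}$, and $B(z_j,2r_j)$ is at distance at least $8r_j$
from~$K$.

For large $n$, any two sites outside $B(\rho)$ at distance at most $2m$ are
joined by a lattice path of length at most $Cm$ avoiding~$B(\rho)$. (Move
both sites $\lceil2m\sqrt d\,\rceil$ steps outwards along the largest
coordinate of the first, then join them by a shortest path.) With
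$\bbQ$-probability at least $c(m)>0$, one particle follows such a path and
dies, while the other particles from its site die at once. Let $S$ be such a
path from $a$ to $B(z_1,r_1)$, and let $F=B(z_J,r_J)\subset B(b,2m)$.

The measure $\bbQ$ is a product over sites. For $v\in B(z_j,2r_j)$, the laws
of $\omega_v$ under $\bbQ$ and $\bbP_p$ differ in total variation by at most
$p^{8r_j}\bbE\eta$. By Lemma~\ref{corridor} and Theorem~\ref{decay},
\[
 \bbQ[S\nconn{\Lambda}F]\le
 C\sum_j\big(\exp\{-cr_j^{1/6}\}+r_j^dp^{8r_j}\big).
\]
The radii smaller than $w/10$ form two geometric progressions, with ratios
$1\pm\alpha/20$ and terms at least $m/20$. At most $Cw$ radii are equal to
$w/10$. So we can fix $m$ such that the right-hand side is at most $1/2$ for
all large~$n$.

If $S\conn{\Lambda}F$, then $S\conn{\Lambda\setminus F}v$ for some $v\in F$,
which can be chosen by looking only at $\Lambda\setminus F$. Independently of
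this, $S\subset\sR_a$ and $b\in\sR_v$ with probability at least $c(m)^2$.
Hence $\bbQ[a\conn{\Sigma}b]\ge c(m)^2/2$. \qed

\noindent {\it Proof of Theorem~\ref{unique}.} We may assume that $n$ is
large. Let $w=\sqrt n$ and $N=\lfloor w/3\rfloor$. For $0\le i\le N$ put
$\rho_i=n+3iw$ and $B_i=B(\rho_i)$. For $i<N$ define
\[
 K_i=\{v\in B_i:v\conn{B_i}y\},\qquad
 V_i=\{v\in B(\rho_i+w)\setminus B_i:\sR_v\cap K_i\ne\emptyset\},
\]
\[
 H_i=\big\{x\conn{B_i}B_i^c,\ \ V_i\ne\emptyset,\ \ x\nconn{B_{i+1}}y\big\}.
\]
In a chain from $B(2n)^c$ to $y$, the last site outside $B_i$ has a range
that meets~$K_i$. So the event in the theorem implies all the $H_i$, unless
for some $i$ a particle from outside $B(\rho_i+w)$ visits~$B_i$. This
exception has probability at most $Cn^{d+1}p^w$.

The event $H_i$ depends only on the sites of $B_{i+1}$. Condition on
$(\omega_v)_{v\in B_i}$ and on $V_i$, and suppose that the first two
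requirements of $H_i$ hold. Ranges are connected, so $x\conn{B_i}a$ for some
$a$ with $\rho_i<\|a\|\le\rho_i+1$. Let $\Sigma=B_{i+1}\setminus B_i$. The
event $\{a\conn{\Sigma}V_i\}$ does not depend on $(\omega_v)_{v\in V_i}$.
Its conditional probability is therefore its probability under the measure
$\bbQ$ in which the ranges of the sites of
$B(\rho_i+w)\setminus(B_i\cup V_i)$ are conditioned to miss~$K_i$. By
Lemma~\ref{shell} this is at least~$c$. Since $a\conn{\Sigma}V_i$ implies
$x\conn{B_{i+1}}y$, we conclude that
$\bbP[H_i\mid(\omega_v)_{v\in B_i}]\le1-c$. Hence
$\bbP[H_0\cap\cdots\cap H_{N-1}]\le(1-c)^N$. \qed

\section{Concentration of the passage times}
\label{conc}

From now on $p_c<p\le1$. A {\it link\/} is a pair $(u,v)$ with
$v\in\sR_u$, and its {\it duration\/} is $t(u,v)\ge\|u-v\|$. It is {\it
tight\/} if $t(u,v)=T(u,v)$. A {\it geodesic\/} is a chain of distinct sites
attaining the infimum in the definition of~$T$; all its links are tight. Note
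that the event $\{T(u,v)\le t\}$ depends only on the sites of $B(u,t)$.

Let ${\cal O}_s$ be the set of sites $u$ from which a chain with links of
duration at most $s$ leads out of $B(u,10s)$. Let ${\cal I}_s$ be the set of
sites $u$ reached by such a chain from outside $B(u,10s)$. Whether $u$
belongs to these sets depends only on the sites of $B(u,11s)$.

\begin{lem}
\label{local}
For a given site $u$, each of the following holds with overwhelming
probability in $s$:
\begin{itemize}
\item[(i)] no tight link starting at $u$ has duration larger than $s$;
\item[(ii)] if $u\in{\cal O}_s$, then $T(u,v)\le s^{d+2}$ for all
$v\in{\cal I}_s\cap B(u,3s)$;
\item[(iii)] $B(u,s)$ meets ${\cal O}_s\cap{\cal I}_s$.
\end{itemize}
\end{lem}

\noindent {\it Proof.} Take $u=0$ and $s$ large. Suppose first that $p<1$.
With overwhelming probability no particle from $B(30s)$ makes more than $s/5$
steps, and we assume this. It gives~(i). By Theorem~\ref{unique} with $n=3s$,
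with overwhelming probability every pair in (ii) is joined by a chain of
distinct sites of $B(6s)$. The duration of such a chain is at most
$Cs^{d+1}$, which gives~(ii).

For (iii), let $e_1$ be the first coordinate vector. Consider a straight
corridor from $-20se_1$ to $20se_1$, with $r_j=s/10$ and a bounded number of
terms, and let $S=\{ke_1:-21s\le k\le-20s\}$. By Lemma~\ref{corridor} and
Theorem~\ref{decay}, with overwhelming probability a chain runs inside the
support from $S$ to the last ball. One of its sites has first coordinate in
$[-s/5,s/5]$. This site lies in $B(s)\cap{\cal O}_s\cap{\cal I}_s$.

Now let $p=1$. Then (iii) follows from the case $p<1$ by monotonicity, and
(ii) follows from Theorem~\ref{smallball}. Suppose that a tight link from $0$
has duration~$t$. Then either a particle from $0$ is outside
$B(\delta_0(t-1))$ after $t$ steps, or $\eta(0)\ge1$ and
$B(\delta_0(t-1))\not\subset\xi_{t-1}$. The probability of this is at most
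$Ce^{-ct}\bbE\eta+C\exp\{-t^\gamma\}$. Summing over $t>s$ gives~(i). \qed

In the rest of this section $r$ and $r'$ are powers of~$2$, at least equal to
a large power of two~$r_0$, and $s(r)=r^{1/(d+3)}$. Call a site $z$ {\it
$r$-good\/} if for every $u\in B(z,4r)$ no tight link starting at $u$ has
duration in $(s(r),r]$, and (ii) and (iii) hold with $s=s(r)$. Otherwise call
it {\it $r$-bad}. This property depends only on the sites of $B(z,5r)$. Let
$\varrho(z)$ be the smallest $r$ such that $z$ is $r'$-good for all
$r'\ge r$. By Lemma~\ref{local},
\begin{equation}
\label{tail}
 \bbP[z\mbox{ is $r$-bad}]\le\bbP[\varrho(z)>r]\le C\exp\{-r^\gamma\}.
\end{equation}
Let ${\cal C}$ be the set of sites $x$ such that $\{y:x\to y\}$ and
$\{y:y\to x\}$ are both infinite.

\begin{lem}
\label{regular}
Let $r\ge\varrho(z)$.
\begin{itemize}
\item[(a)] Every tight link with an endpoint in $B(z,3r)$ has duration at
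most $s(r)$.
\item[(b)] Let $u,v\in B(z,2r)$, $u\to B(u,r/2)^c$ and $B(v,r/2)^c\to v$.
Then $T(u,v)\le r^2$. If in addition $u,v\notin B(z,r/2)$, this bound still
holds after the particles at $z$ are removed.
\item[(c)] $B(z,r)$ meets ${\cal C}$.
\end{itemize}
\end{lem}

\noindent {\it Proof.} Write $s=s(r)$. Suppose that a link as in (a) has
duration $t>s$, and take the smallest $r'\ge\max\{r,t\}$. The link starts in
$B(z,4r')$ and $s(r')<t\le r'$. This is impossible, as $z$ is $r'$-good.

Applying (a) to geodesics, we find that for $u\in B(z,2r)$
\begin{equation}
\label{short}
 u\to B(u,10s)^c\ \Rightarrow\ u\in{\cal O}_s,\qquad
 B(u,10s)^c\to u\ \Rightarrow\ u\in{\cal I}_s .
\end{equation}
So in (b) we have $u\in{\cal O}_s$ and $v\in{\cal I}_s$. Take a lattice path
$u=y_0,\ldots,y_k=v$ in $B(z,3r)$ with $k\le Cr$. If $u,v\notin B(z,r/2)$,
choose it to avoid $B(z,r/4)$, which is possible since $d\ge2$. By (iii)
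there are sites $v_i\in B(y_i,s)\cap{\cal O}_s\cap{\cal I}_s$. By (ii), the
passage time from each term of the sequence $u,v_0,\ldots,v_k,v$ to the next
is at most $s^{d+2}=r/s$. The total is at most $(k+2)r/s\le r^2$ if $r_0$ is
large. The geodesics involved stay within distance $s+r/s<r/4$ of the path,
which proves the second claim of~(b).

For (c), choose for each $r'\ge r$ a site $x_{r'}$ in
$B(z,s(r'))\cap{\cal O}_{s(r')}\cap{\cal I}_{s(r')}$. By (\ref{short}) at
scale $r'$, the site $x_{2r'}$ also belongs to
${\cal O}_{s(r')}\cap{\cal I}_{s(r')}$. It is within distance $3s(r')$ of
$x_{r'}$, so (ii) gives $x_{r'}\to x_{2r'}\to x_{r'}$. Thus $x_r$ reaches
arbitrarily distant sites, and is reached from arbitrarily distant sites.
\qed

Let $x^*$ be the site of ${\cal C}$ closest to $x$, ties being broken
lexicographically. Put
\[
 T^*(x,y)=T(x^*,y^*),\qquad h(x)=\bbE T^*(0,x).
\]
The family $T^*$ is stationary and satisfies the triangle inequality. By
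Lemma~\ref{regular}\,(b) and~(c),
\begin{equation}
\label{step}
 \|x^*-x\|\le\varrho(x),\qquad T^*(x,y)\le\varrho(x)^2\quad
 \mbox{if }\|x-y\|=1 .
\end{equation}
For large $n$, let $\ell=\ell_n$ be the largest power of $2$ not exceeding
$n^{1/(d+10)}$, so that $\ell^4\le n^{1/3}$. Let $\Omega_n$ be the event that
$\varrho\le\ell$ at all sites of the cube $[-n^2,n^2]^d$. By (\ref{tail}) it
has overwhelming probability.

\begin{lem}
\label{compare}
On $\Omega_n$, for all sites $u,v\in[-n^2,n^2]^d$,
\[
 T^*(u,v)\le d\ell^2\|u-v\|\qquad\mbox{and}\qquad
 T^*(u,v)\le T(u,v)+3d\ell^3 .
\]
\end{lem}

\noindent {\it Proof.} The first bound follows from (\ref{step}), and it
implies the second when $\|u-v\|\le3\ell$. Let $\|u-v\|>3\ell$ and
$T(u,v)<\infty$. On a geodesic from $u$ to $v$, let $u'$ be the first site
outside $B(u,\ell)$ and $v'$ the last site outside $B(v,\ell)$. By
Lemma~\ref{regular}\,(a), $u'\in B(u,2\ell)$ and $v'\in B(v,2\ell)$. In
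particular $u'$ comes no later than~$v'$. By Lemma~\ref{regular}\,(b), both
$T(u^*,u')$ and $T(v',v^*)$ are at most $\ell^2$. \qed

\begin{lem}
\label{animal}
There is an integer $C_0$ such that, with overwhelming probability in $n$,
the set $\Gamma$ of sites of any lattice path starting in $B(n)$ with at most
$n$ steps satisfies $\sum_{z\in\Gamma}\varrho(z)^4\le C_0n$.
\end{lem}

\noindent {\it Proof.} Let $\eps=1/(2d+10)$, and let $r_1\ge r_0$ be a large
power of~$2$. By (\ref{tail}) we may assume that $\varrho\le n^\eps$ on
$B(2n)$. Then, on that ball,
\begin{equation}
\label{dyadic}
 \varrho(z)^4\le r_1^4+16\sum_{r_1\le r\le n^\eps}r^4\,
 {\bf 1}\{z\mbox{ is $r$-bad}\}.
\end{equation}
Fix $r$ in this range, and put $k=r^{d+5}$ and
$N=\lceil n/k\rceil\ge\sqrt n$. Tile the lattice by cubes of side $k$, and
record the cube containing the path every $k$ steps. The recorded cubes and
those adjacent to them cover the path. So $\Gamma$ lies in one of at most
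$(2n+1)^d3^{dN}$ deterministic sets, each with at most $(3k)^dN$ sites.

Within a residue class modulo $11r\bbZ^d$, sites are $r$-bad independently.
The probability that a given set contains $N$ bad sites of a given class is
therefore at most
\[
 \big(e(3k)^d\,\bbP[0\mbox{ is $r$-bad}]\big)^N\le(3^de)^{-N},
\]
by (\ref{tail}), if $r_1$ is large. So with overwhelming probability, for
every $r$ in the range, every $\Gamma$ contains at most
$(11r)^dN\le Cnr^{-5}$ sites which are $r$-bad. It remains to sum
(\ref{dyadic}) over~$\Gamma$. \qed

\begin{thm}
\label{gauss}
There are $C,\gamma>0$ such that for all large $n$, all $x\in B(n)$ and
$2\le k\le n^\gamma$
\[
 \|T^*(0,x)-h(x)\|_{L^k}\le C\sqrt{kn}.
\]
\end{thm}

\noindent {\it Proof.} We apply Theorem~\ref{moments} to
\[
 Z=\min_{u,v\in\bbZ^d}\big\{\ell^3\|u\|+T(u,v)+\ell^3\|v-x\|\big\}.
\]
Taking $u=v=0$ shows that $Z\le\ell^3n\le n^2$ in every configuration. So a
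minimizing pair has $\|u\|\le n$ and $\|v-x\|\le n$, and $Z$ depends only on
$(\omega_z)_{z\in B(2n^2)}$. Let $D_z\in[0,n^2]$ be the increase of $Z$ when
the particles at $z$ are removed. No change of $\omega_z$ increases $Z$ by
more than~$D_z$.

Let $n'=(C_0d+2)n$. Let $\Omega'_n$ be the intersection of $\Omega_n$ with
the events of Lemma~\ref{animal} for $dn$ and for~$n'$. It has overwhelming
probability, and we first work on it. The choice $u=0^*$, $v=x^*$, together
with (\ref{step}) along a shortest lattice path from $0$ to $x$, gives
\[
 Z\le T^*(0,x)+2\ell^4\le n'.
\]
Now let $(u,v)$ be a minimizing pair. By Lemma~\ref{compare},
\[
 T^*(0,x)\le T^*(0,u)+T^*(u,v)+T^*(v,x)\le Z+3d\ell^3 .
\]
Thus $|T^*(0,x)-Z|\le2n^{1/3}$.

Fix a geodesic from $u$ to~$v$. Its sites lie on a lattice path with at most
$n'$ steps. We have $D_z=0$ unless $z$ is a site of the geodesic other
than~$v$. Consider such a site, and let $r=\varrho(z)\le\ell$.
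\begin{itemize}
\item Suppose that $u,v\notin B(z,2r)$. Let $u'$ and $v'$ be the first and
the last sites of the geodesic in $B(z,r)$. By Lemma~\ref{regular}\,(a) they
lie outside $B(z,r/2)$. By Lemma~\ref{regular}\,(b), the part of the geodesic
between them can be replaced by a chain of duration at most $r^2$ which does
not use~$z$. So $D_z\le\varrho(z)^2$.
\item If $v\in B(z,2r)$, replace $v$ by~$z$. If $u\in B(z,2r)$, replace $u$
by the site following $z$ on the geodesic. In both cases $D_z\le3\ell^4$, and
there are at most $C\ell^d$ such sites.
\end{itemize}
Hence, on $\Omega'_n$,
\[
 \sum_zD_z^2\le C_0n'+C\ell^{d+8}\le Cn,\qquad \max_zD_z\le3n^{1/3}.
\]

Outside $\Omega'_n$, the quantities $Z$, $\sum_zD_z^2$ and $\max_zD_z$ are at
most~$n^C$. Also, $\|T^*(0,x)\|_{L^{2k}}\le Cnk^C$ by (\ref{tail}) and
(\ref{step}). So the complement of $\Omega'_n$ contributes at most
$n^C(1-\bbP[\Omega'_n])^{1/(2k)}$ to each of the norms that we need. This is
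at most~$1$ when $k\le n^\gamma$, if $\gamma\le1/3$ is small and $n$ is
large. Theorem~\ref{moments} now gives
\[
 \|T^*(0,x)-h(x)\|_{L^k}\le\|Z-\bbE Z\|_{L^k}+2\|T^*(0,x)-Z\|_{L^k}
 \le C\sqrt{kn}+Ckn^{1/3},
\]
and $kn^{1/3}\le\sqrt{kn}$. \qed

Taking $k=10d\log n$ and using Markov's inequality, we obtain for large $n$
\begin{equation}
\label{dev}
 \bbP\big[|T^*(u,v)-h(v-u)|>C\sqrt{n\log n}\,\big]\le n^{-10d}
 \qquad\mbox{if }\|u-v\|\le n .
\end{equation}

\section{Asymptotic shape}
\label{AS}

The function $h$ is subadditive, and $\|x\|-C\le h(x)\le C\|x\|$ by
(\ref{step}). In particular $h$ is Lipschitz. It follows from Fekete's lemma
that the limit
\[
 \mu(y)=\lim_{t\to\infty}\frac{h(\lfloor ty\rfloor)}{t},\qquad y\in\bbR^d,
\]
exists, where integer parts are taken in each coordinate. The function $\mu$
is subadditive and positively homogeneous, $\|y\|\le\mu(y)\le C\|y\|$, and
$\mu\le h$ on~$\bbZ^d$. The reflection $x\mapsto-x$ preserves the model and
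affects only the rule for breaking ties. By Lemma~\ref{regular}\,(b), a change
of this rule changes $T^*(0,x)$ by at most $\varrho(0)^2+\varrho(x)^2$. So
$\mu(-y)=\mu(y)$, and $\mu$ is a norm. Let $\sA=\{y:\mu(y)\le1\}$.

We bound $h-\mu$ by showing, as in~\cite{Te}, that $h$ has approximate
midpoints.

\begin{lem}
\label{midpoint}
There is $C_2$ such that, with $\Delta(t)=C_2\sqrt{t\log t}$, the following
holds for all large~$t$. If $h(x)\le t$, then for some $z\in\bbZ^d$
\[
 \max\{h(z),h(x-z)\}\le t/2+\Delta(t).
\]
\end{lem}

\noindent {\it Proof.} Let $n=\lceil10t\rceil$, and note that $\|x\|\le t$.
By (\ref{dev}) there is a configuration in $\Omega_n$ such that
$|T^*(u,v)-h(v-u)|\le C\sqrt{n\log n}$ for all $u,v\in B(n/2)$. In it, a
geodesic from $0^*$ to $x^*$ has duration at most $2t$, so it stays in
$B(n/2)$. Its links have duration at most~$\ell$. Hence it has a site $z$ for
which both $T(0^*,z)$ and $T(z,x^*)$ are at most $T^*(0,x)/2+\ell$. Since
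$T^*(0,z)=T^*(0^*,z)$ and $T^*(z,x)=T^*(z,x^*)$, Lemma~\ref{compare} shows
that these two times are at most $T^*(0,x)/2+C\ell^3$. Replacing the three
values of $T^*$ by the corresponding values of $h$ finishes the proof. \qed

\begin{lem}
\label{mean}
For $x\in\bbZ^d$ with $\|x\|\ge2$,
\[
 0\le h(x)-\mu(x)\le C\sqrt{\|x\|\log\|x\|}.
\]
\end{lem}

\noindent {\it Proof.} Let $H(t)$ be the convex hull of the finite set
$\{x:h(x)\le t\}$. For large $t$, Lemma~\ref{midpoint} gives
$H(t)\subset2H(t/2+\Delta(t))$, and we also have $9\Delta(t)\le t$ and
$\Delta(2t)\le\frac32\Delta(t)$. Put $t_k=2^kt+9\Delta(2^kt)$. Then
$t_{k+1}\le2^{k+2}t$, and
\[
 t_{k+1}/2+\Delta(t_{k+1})\le
 2^kt+\big(\tfrac{27}4+\tfrac94\big)\Delta(2^kt)=t_k .
\]
So $H(t_{k+1})\subset2H(t_k)$, and $2^{-k}H(2^kt)\subset H(t_0)$ for all~$k$.
If $\mu(y)<t$, then $\lfloor2^ky\rfloor\in H(2^kt)$ for large~$k$. As
$H(t_0)$ is closed, we conclude that for large $t$
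\begin{equation}
\label{hull}
 t\sA\subset H(t+9\Delta(t)).
\end{equation}

We remove the convex hull by the iteration of~\cite{A}. Let
\[
 g(R)=\max\{h(x)-\mu(x):x\in\bbZ^d,\ \mu(x)\le R\}.
\]
Take $R$ large and a site $x$ with $R/2<\mu(x)\le R$. Put $m=4(d+1)$,
$t=\mu(x)/m$ and $t'=t+9\Delta(t)\le2t$. By (\ref{hull}) and Carath\'eodory's
theorem, $x=\sum_{i=0}^da_iy_i$, where $a_i\ge0$, $\sum_ia_i=m$,
$y_i\in\bbZ^d$ and $h(y_i)\le t'$. The site
$x'=x-\sum_i\lfloor a_i\rfloor y_i$ satisfies
\[
 \mu(x')\le t'\sum_i(a_i-\lfloor a_i\rfloor)\le2t(d+1)\le R/2 .
\]
By subadditivity,
\[
 h(x)\le t'\sum_i\lfloor a_i\rfloor+\mu(x')+g(R/2)\le mt'+g(R/2)
 =\mu(x)+9m\Delta(t)+g(R/2).
\]
Thus $g(R)\le g(R/2)+9m\Delta(R)$ for large~$R$. Iterating, we get
$g(R)\le C\Delta(R)$. \qed

\noindent {\it Proof of Theorem~\ref{maintheo}.} By (\ref{dev}),
Lemma~\ref{mean} and the Borel--Cantelli lemma, almost surely for all large
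$n$ the event $\Omega_n$ occurs and
\[
 |T^*(0,y)-\mu(y)|\le C\sqrt{n\log n}\qquad\mbox{for all }y\in B(n).
\]
Suppose that the process survives. Let $y\in\xi_\infty$ be far from the
origin, and take $n=\lceil\|y\|\rceil$. Since $0$ reaches arbitrarily distant
sites and $y$ is reached from $0$, Lemma~\ref{regular}\,(b) gives
$T(0,0^*)\le\ell^2$ and $T(y^*,y)\le\ell^2$. With Lemma~\ref{compare}, this
yields
\[
 T^*(0,y)-3d\ell^3\le T(0,y)\le T^*(0,y)+2\ell^2 .
\]
Therefore
\[
 |T(0,y)-\mu(y)|\le C\sqrt{\|y\|\log\|y\|}
\]
for all but finitely many $y\in\xi_\infty$. The exceptional sites belong to
both $\xi_n$ and $n\sA$ for large~$n$. All points of $\xi_n$ and of $n\sA$
have Euclidean norm at most $n$, so (\ref{shape}) follows.

It remains to bound the Hausdorff distance. Let $C$ be the constant
in~(\ref{shape}). Every point of $n\sA$ is within distance
$O(\sqrt{n\log n})$ of a site $y$ with $\mu(y)\le n-2C\sqrt{n\log n}$. We
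have $\|y^*-y\|\le\ell_n$, and $y^*\in\xi_\infty$ because
$0\to0^*\to y^*$. So $y^*\in\xi_n$ by the first inclusion in (\ref{shape}).
Together with the second inclusion, this completes the proof, after
enlarging~$C$. \qed

\section{Remarks about the remaining cases}
\label{rem}

Theorem~\ref{maintheo} covers every value of $p$ at which the process can
survive, with the possible exception of~$p_c$. We expect that it dies out at
$p_c$, but we have not proved this: Lemma~\ref{glue} needs room to raise the
parameter. Above $p_c$, a process that dies out does so near the origin.
Indeed, by Lemma~\ref{regular}\,(b), (c) and (\ref{tail}), the probability
that $\xi_\infty$ is finite but not contained in $B(n)$ is at most
$C\exp\{-n^\gamma\}$.

We do not claim that the order $\sqrt{n\log n}$ is optimal. The analogy with
first-passage percolation suggests $n^{1/3+o(1)}$ in the plane.

The hypothesis $\bbE\eta<\infty$ is used in an essential way in
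Lemma~\ref{russo}. For $p=1$ the shape theorem without a rate needs no moment
condition~\cite{AMPR}; we do not know whether the same is true for $p<1$.
Finally, we have not treated $d=1$, where the process dies out for every
$p<1$ (see~\cite{AMP2}) and the detours of Lemma~\ref{regular}\,(b) are not
available.

\end{document}
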